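\documentclass[12pt,centertags,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=cyan,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ddc}{\mathrm{dd^c}}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}

\title{Green currents of holomorphic correspondences via the
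Chern--Levine--Nirenberg inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a holomorphic correspondence on a compact K\"ahler manifold, with
dynamical degrees $d_q$. Luo and Vergamini proved that a gap $d_{q-1}<d_q$
produces Green $(q,q)$-currents with $\log$-H\"older-continuous
super-potentials. They also proved exponential equidistribution when the action
on cohomology is simple and the graph has small multiplicity. We deduce both
theorems from a single estimate, obtained by applying the
Chern--Levine--Nirenberg inequality after a dilation along the diagonal. The
argument gives a larger exponent of regularity, and it weakens the condition on
the adjoint multiplicity $\delta$ to $\delta d_{q-1}<d_q$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The \emph{Green currents} of a holomorphic dynamical system describe the
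limiting behaviour of forms and subvarieties under pullback. In bidegree higher
than $(1,1)$, their regularity is measured by the \emph{super-potentials} of
Dinh--Sibony \cite{DS09,DS10}. For automorphisms of compact K\"ahler manifolds,
these currents were constructed in \cite{DS05}, and their super-potentials are
H\"older-continuous \cite{DS10}.

A \emph{holomorphic correspondence} is a multivalued holomorphic map, see
Section~\ref{sec:corr}. Because its branches can ramify, the pullback of a
smooth form is in general unbounded. Green currents in this setting were studied
in \cite{DNV18,AV24}, and then by Luo--Vergamini \cite{LV26}; see also
\cite{LV26b} for their geometry on surfaces. The purpose of this paper is to
give a simpler proof of the two main theorems of \cite{LV26}.

\smallskip

Denote by $d_q$ the spectral radius of $f^*$ on $H^{q,q}(X,\R)$, and by $F$ and
$H$ the dominant and strictly dominant eigenspaces of this operator
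(Section~\ref{sec:lin}). Let $\rho(f)$ be the largest local degree of the
projection of the graph of $f$ to the first factor, and let $\cD_q$ be the real
span of the positive closed $(q,q)$-currents.

\begin{thm}\label{main1}
Let $X$ be a compact K\"ahler manifold of dimension $k$ and $f$ a holomorphic
correspondence on $X$. Assume that $d_{q-1}<d_q$ for some $1\le q\le k$.
\begin{enumerate}
\item There is a linear map $c\mapsto T_c$ from $F$ to $\cD_q$ such that $T_c$
has class $c$ and $f^*(T_c)=T_{f^*(c)}$. Thus $f^*(T_c)=d_qT_c$ for $c\in H$.
\item For every $c\in F$, the super-potential of $T_c$ is $\log^r$-continuous
for each $r>0$ such that $\rho(f)^r<d_q/d_{q-1}$.
\end{enumerate}
\end{thm}

This is \cite[Theorem 1.1]{LV26}, where the same conclusion is reached with
$\big(25k(4\rho(f))^q\big)^2$ in place of $\rho(f)$. The proof given there
starts from a H\"older-continuous potential of $f^*(\omega)$. It then uses
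interpolation of norms, a theorem on the H\"older regularity of wedge products
\cite{DS10,V25}, and a quantitative domination principle \cite{DNV18,V25}.
These show that $f_*$ is H\"older-continuous on currents, and that estimate is
finally iterated.

We replace these steps by the following observation. Let $w$ be an
$\alpha$-H\"older-continuous plurisubharmonic (p.s.h.) function and $R$ a
positive closed current of bidegree $(k-p+1,k-p+1)$. Near the diagonal of
$X\times X$, write $y=x+rz$. By the Chern--Levine--Nirenberg inequality, the
current $R(x)\wedge(\ddc w(x+rz))^p$ differs from $R(x)\wedge(\ddc w(x))^p$ by
$O(r^\alpha)$ on test forms. The second current is zero, since it has bidegree
$(k+1,k+1)$ in $x$ alone. This controls the super-potential of every current
below $(\ddc w)^p$, see Proposition~\ref{key}. The constants are explicit, so
the bound can be applied directly to each iterate $f^n$.

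\medskip

The same bound yields equidistribution. The action of $f$ on cohomology is
called \emph{simple} if one degree $d=d_q$ exceeds all the others, and $d$ is a
simple eigenvalue of $f^*$ on $H^{q,q}(X,\C)$ and the only one of modulus $d$.
Suppose that this holds and that the adjoint $f^{-1}$ is holomorphic. Then $f$
and $f^{-1}$ have \emph{main Green currents} $T^+$ and $T^-$, of bidegrees
$(q,q)$ and $(k-q,k-q)$. We write $\lp S,T^-\rp$ for the intersection number
$\{S\}\smile\{T^-\}$ and normalize by $\lp T^+,T^-\rp=1$. The \emph{adjoint
multiplicity} of $f$ is $\delta(f):=\rho(f^{-1})$. We denote by $\Gamma_{f^n}$
the graph of $f^n$ and by $\|\cdot\|_{-2}$ the norm dual to the $\cC^2$ norm.

\begin{thm}\label{main2}
Assume that $f$ and $f^{-1}$ are holomorphic correspondences on $X$ and that $f$
has simple action on cohomology, with largest degree $d=d_q$.
\begin{enumerate}
\item If $q\ge1$ and $\delta(f)\,d_{q-1}<d_q$, there are $C>0$ and $0<\kappa<1$
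such that
\[
\big\|d^{-n}(f^n)^*(S)-\lp S,T^-\rp\,T^+\big\|_{-2}\le C\kappa^n\|S\|_*
\qquad\text{for all }S\in\cD_q,\ n\ge1.
\]
\item Let $g:=(f,f^{-1})$, acting on $X\times X$. If
$\delta(g)\,d_{k-1}(g)<d_k(g)$, there are $C>0$ and $0<\kappa<1$ such that
\[
\big\|d^{-n}[\Gamma_{f^n}]-T^+\otimes T^-\big\|_{-2}\le C\kappa^n
\qquad\text{for all }n\ge1.
\]
\end{enumerate}
\end{thm}

In \cite[Theorem 1.2]{LV26}, the assumptions are that $f$ has \emph{$q$-small
adjoint multiplicity} in (1) and \emph{small multiplicity} in (2). These mean,
respectively,
\[
25k\,(4\delta(f))^{k-q+1}<\frac{d_q}{d_{q-1}}
\qquad\text{and}\qquad
50k\,(4\delta(g))^{k+1}<\frac{d_k(g)}{d_{k-1}(g)}.
\]
They imply ours, so Theorem~\ref{main2} contains that result. Equality cannot be
allowed in the hypothesis of (1), see Example~\ref{ex:sharp}. Our proof does not
need the Skoda-type estimate of \cite{DS10b} used in \cite{LV26}.

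\smallskip

Several ideas below come from earlier work. Dinh--Nguyen--Vu \cite{DNV18} read
the regularity of a super-potential from masses near the diagonal, and Ahn
\cite{A26} localized their criterion. Dilations along the diagonal underlie the
theory of densities \cite{DS18}, and Kaufmann--Vu \cite{KV19} applied them to
potentials of $(1,1)$-currents. The comparison of $f^*(\omega^p)$ with
$(f^*\omega)^p$ appears in \cite{A24,V25,LV26}. The series defining $T_c$ is the
one of \cite{DS10,LV26}, and $\log$-H\"older bounds are obtained by truncating
such a series in \cite{DW23,LV26}. The use of $g$ is also taken from
\cite{LV26}. What we add is the shell estimate of Lemma~\ref{shell}(2), and its
application to $f^n$ rather than to $f$. The results that we quote are collected
in Section~\ref{sec:pre}. Those concerning correspondences are qualitative, and
they are already needed to give a meaning to the two theorems.

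\section{Preliminaries}\label{sec:pre}

\subsection{Super-potentials of currents}\label{sec:sp}

We fix a K\"ahler form $\omega$ on $X$. Positivity is understood in the strong
sense, as in \cite{DS10}, and $\lesssim$ denotes an inequality up to a
multiplicative constant. Let $\cC_p$ be the cone of positive closed
$(p,p)$-currents, $\cD_p$ its real span, and $\cD_p^0\subset\cD_p$ the subspace
of currents $S$ whose class $\{S\}$ vanishes. The mass of $S\in\cC_p$ is
$\|S\|:=\lp S,\omega^{k-p}\rp$. For $S\in\cD_p$ put
\[
\|S\|_*:=\min\{\|S^+\|+\|S^-\| : S=S^+-S^-,\ S^\pm\in\cC_p\},\qquad
\|S\|_{-2}:=\sup_{\|\phi\|_{\cC^2}\le1}|\lp S,\phi\rp|.
\]
Convergence in the \emph{$*$-topology} means weak convergence with bounded
$*$-norms. For this topology, smooth forms are dense in $\cD_p$ and in
$\cD_p^0$ \cite[Theorem 2.4.4]{DS10}. We also fix a linear map
$a\mapsto\theta_a$ which assigns to each $a\in H^{p,p}(X,\R)$ a smooth real
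closed $(p,p)$-form of class $a$.

\begin{defn}
The \emph{super-potential} of $S\in\cD_p$, normalized by the forms $\theta_a$,
is the linear functional $\cU_S$ on smooth forms of $\cD^0_{k-p+1}$ determined
by
\begin{equation}\label{eq:sp}
\lp S,\phi\rp=\lp\theta_{\{S\}},\phi\rp+\cU_S(\ddc\phi)
\qquad\text{for all smooth }\phi.
\end{equation}
It is \emph{continuous} if it extends to a $*$-continuous functional on
$\cD^0_{k-p+1}$. It is \emph{$\log^r$-continuous} if, moreover,
$|\cU_S(R)|\lesssim(1+|\log\|R\|_{-2}|)^{-r}$ for $\|R\|_*\le1$.
\end{defn}

Super-potentials are computed by a kernel. Let $Y:=X\times X$, with projections
$\pi_1,\pi_2$, diagonal $\Delta$ and K\"ahler form
$\omega_Y:=\pi_1^*\omega+\pi_2^*\omega$. Let $\widehat Y$ be the blow-up of $Y$
along $\Delta$, and $E$ its exceptional divisor. We identify
$\widehat Y\setminus E$ with $Y\setminus\Delta$. Let $\varphi$ be the logarithm
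of the norm of the canonical section of $\mathcal O(E)$, so that
$\varphi(x,y)=\log\dist(x,y)+O(1)$. For a suitable metric on $\mathcal O(E)$ and
a large constant $c_0$, the form
\[
\widehat\omega:=c_0\,\omega_Y+\ddc\varphi\qquad\text{on }Y\setminus\Delta
\]
extends to a K\"ahler form on $\widehat Y$ \cite[Proposition 3.24]{Voisin}.

By Gillet--Soul\'e \cite{GS90}, see \cite[Sections 2.1 and 2.4]{DS10}, there are
smooth real $(k-1,k-1)$-forms $\eta,\eta'$ on $\widehat Y$ such that the kernel
\[
K:=\varphi\,\eta+\eta'
\]
has the following property. If $R\in\cD^0_{k-p+1}$ is smooth, then
$V_R:=(\pi_2)_*(\pi_1^*R\wedge K)$ is smooth and $\ddc V_R=R$. Hence
\begin{equation}\label{eq:kernel}
\cU_S(R)=\lp S,V_R\rp-\lp\theta_{\{S\}},V_R\rp.
\end{equation}

Finally, we recall the Chern--Levine--Nirenberg inequality
\cite[Chapter III, \S3]{Dem}. Let $R$ be a positive closed current and
$w_1,\dots,w_l$ bounded continuous p.s.h.\ functions on an open set
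$D\subset\C^n$. The mass of $R\wedge\ddc w_1\wedge\dots\wedge\ddc w_l$ on a
compact set $L\subset D$ is at most $C_{L,D}\prod_j\|w_j\|_\infty$ times the
mass of $R$ on $D$.

\subsection{Holomorphic correspondences}\label{sec:corr}

A \emph{holomorphic correspondence} $f$ on $X$ is given by its \emph{graph}
$\Gamma$. This is an effective $k$-cycle in $Y$ such that each component
projects onto both factors and $\pi_1|_\Gamma$ has finite fibres. The fibre over
$x$ defines a family $f(x)$ of $d_0$ points of $X$, counted with multiplicity,
which depends continuously on $x$. Iterates are also counted with multiplicity.
Exchanging the two factors gives the \emph{adjoint} $f^{-1}$, which need not be
holomorphic.

For a smooth form $\phi$, set $f^*(\phi):=(\pi_1)_*(\pi_2^*\phi\wedge[\Gamma])$
and $f_*(\phi):=(\pi_2)_*(\pi_1^*\phi\wedge[\Gamma])$. These operators are
adjoint, they commute with $\mathrm d$ and $\ddc$, and they produce forms with
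integrable coefficients. Outside a proper analytic set, $f$ splits locally into
biholomorphic \emph{branches} $h_i$, and $f^*(\phi)=\sum_ih_i^*\phi$.

We use the following properties of their extensions to currents, for which we
refer to \cite[Section 4]{DNV18}; see also \cite{DS07}.
\begin{enumerate}
\item[(P1)] The operator $f_*$ has a $*$-continuous linear extension to $\cD_p$,
which preserves $\cC_p$ and $\cD_p^0$. Its action on cohomology is dual to that
of $f^*$, and $(f^n)^*=(f^*)^n$ on cohomology. If $f^{-1}$ is holomorphic, this
defines $f^*=(f^{-1})_*$ on all of $\cD_p$.
\item[(P2)] If $T\in\cD_p$ has a continuous super-potential, then
$f^*(T):=(\pi_1)_*(\pi_2^*T\wedge[\Gamma])$ is defined. If $\theta$ is a smooth
real closed $(p,p)$-form, then
$(f^n)^*\big((f^l)^*\theta\big)=(f^{n+l})^*\theta$.
\end{enumerate}
The product in (P2) is the one of \cite[Section 3.3]{DS10}. For $T$ exact, its
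value on a test form $\Phi$ is by definition
$\cU_{\pi_2^*T}([\Gamma]\wedge\ddc\Phi)$, and
$\cU_{\pi_2^*T}=\cU_T\circ(\pi_2)_*$. Applied to $T-\theta_{\{T\}}$, this shows
that the definition of $f^*(T)$ in general reads
\begin{equation}\label{eq:pull}
\lp f^*(T),\phi\rp=\lp f^*(\theta_{\{T\}}),\phi\rp+\cU_T\big(f_*(\ddc\phi)\big).
\end{equation}

The mass of a positive closed current depends only on its class, and a smooth
real $(p,p)$-form lies between two multiples of $\omega^p$. Therefore
\[
m_p(n):=\|(f^n)^*(\omega^p)\|=\|(f^n)_*(\omega^{k-p})\|
\]
is comparable to the norm of $(f^*)^n$ on $H^{p,p}(X,\R)$, and
$m_p(n)^{1/n}\to d_p$. In particular, for every $\lambda>d_p$,
\begin{equation}\label{eq:mass}
m_p(n)\lesssim\lambda^n\qquad\text{and}\qquad
\|(f^n)_*(R)\|_*\lesssim\lambda^n\|R\|_*\quad\text{for }R\in\cD_{k-p}.
\end{equation}

\subsection{Dominant eigenspaces}\label{sec:lin}

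Write $A$ for the action of $f^*$ on $H^{q,q}(X,\R)$. Let $m$ be the largest
size of a Jordan block of $A$ with eigenvalue of modulus $d_q$, so that
$\|A^n\|\lesssim(n+1)^{m-1}d_q^n$. The \emph{dominant eigenspace} $F$ consists
of the real vectors in the span of the eigenvectors of the blocks with this size
and this modulus. The \emph{strictly dominant eigenspace} is
$H:=\{c\in F:Ac=d_qc\}$. The restriction of $A$ to $F$ is invertible, and we
denote its inverse by $A^{-1}$. We have $\|A^{-n}c\|\lesssim d_q^{-n}\|c\|$ for
$c\in F$.

\begin{lm}\label{jordan}
For each $c\in F$ there are real classes $a_n$ such that
$\|a_n\|\lesssim n^{1-m}d_q^{-n}$ and $A^{n-l}a_n\to A^{-l}c$ for every fixed
$l\ge0$.
\end{lm}

\begin{proof}
By linearity and by taking real parts, it is enough to treat a complex
eigenvector $c=(A-\mu)^{m-1}c'$, where $|\mu|=d_q$ and $(A-\mu)^mc'=0$. For
$n\ge m$ take $a_n:=\binom{n}{m-1}^{-1}\mu^{m-1-n}c'$, and expand
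$A^{n-l}=(\mu+(A-\mu))^{n-l}$ by the binomial formula.
\end{proof}

\section{Construction and regularity of Green currents}\label{sec:green}

Section~\ref{sec:diag} contains the main estimate, which involves no dynamics.
In Section~\ref{sec:iter} we apply it to the iterates of $f$.
Theorem~\ref{main1} is proved in Sections~\ref{sec:constr} and~\ref{sec:reg}.

\subsection{An estimate near the diagonal}\label{sec:diag}

Fix $1\le p\le k$. In this subsection the implicit constants depend only on the
data fixed in Section~\ref{sec:sp}. For $0<\alpha\le1$ and a function $u$ on
$X$, put
\[
|u|_\alpha:=\sup_X|u|+\sup_{x\ne y}\frac{|u(x)-u(y)|}{\dist(x,y)^\alpha}.
\]

\begin{defn}
Let $M\ge1$. A current $S\in\cC_p$ is \emph{$(M,\alpha)$-dominated} if
$S\le(M\omega+\ddc u)^p$ for some function $u$ with $M\omega+\ddc u\ge0$ and
$|u|_\alpha\le M$. In this case $\|S\|\lesssim M^p$.
\end{defn}

For $t\ge1$, consider the shell $\Sigma_t:=\{-t-2\le\varphi\le-t\}$ around
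$\Delta$.

\begin{lm}\label{shell}
Let $R\in\cC_{k-p+1}$ and $S\in\cC_p$. The positive measure
$\nu:=(R\otimes S)\wedge\widehat\omega^{k-1}$ on $Y\setminus\Delta$ has the
following properties.
\begin{enumerate}
\item $\nu(Y\setminus\Delta)\lesssim\|R\|\,\|S\|$.
\item If $S$ is $(M,\alpha)$-dominated, then
$\nu(\Sigma_t)\lesssim M^pe^{-\alpha t}\|R\|$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) Let $\Lambda$ be a smooth convex function on $\R$ which is constant on
$(-\infty,-1]$ and is the identity on $[0,\infty)$. The form
$\omega_t:=c_0\omega_Y+\ddc\Lambda(\varphi+t)$ is smooth on $Y$ and equals
$\widehat\omega$ on $\{\varphi>-t\}$. It is positive, because
$\omega_t\ge(1-\Lambda')c_0\omega_Y+\Lambda'\widehat\omega$. By Stokes' formula,
\[
\nu(\{\varphi>-t\})\le\lp R\otimes S,\omega_t^{k-1}\rp
=\lp R\otimes S,(c_0\omega_Y)^{k-1}\rp\lesssim\|R\|\,\|S\|.
\]
Now let $t\to\infty$.

\smallskip

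(2) By (1), we may assume that $r:=e^{-t}$ is smaller than a fixed constant.
Choose finitely many charts, each containing the closed ball $\{|x|\le3\}$, whose
unit balls cover $X$. In each chart define
\[
\Phi_r(x,z):=(x,x+rz)\qquad\text{on}\qquad D:=\{|x|<2,\ |z|<2b\}.
\]
Since $\varphi=\log|x-y|+O(1)$, we can fix $b>1$ so that $\Sigma_t$ is covered
by the images under these maps of the compact set
$L:=\{|x|\le1,\ b^{-1}\le|z|\le b\}$.

Let $\beta$ be the Euclidean K\"ahler form in $(x,z)$. In the coordinates
$(x,y-x,[y-x])$ on $\widehat Y$, the map $\Phi_r$ is $(x,z)\mapsto(x,rz,[z])$.
Its derivatives on $L$ are bounded uniformly in $r$. Hence
$\Phi_r^*\widehat\omega\lesssim\beta$ on $L$.

In the chart, write $M\omega+\ddc u=\ddc w$, where $w$ is the sum of $u$ and $M$
times a fixed potential of $\omega$. The functions $w_r(x,z):=w(x+rz)$ and
$w_0(x,z):=w(x)$ are p.s.h.\ on $D$, and
\[
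\|w_r\|_\infty+\|w_0\|_\infty\lesssim M,\qquad
\|w_r-w_0\|_\infty\lesssim Mr^\alpha.
\]
We regard $R$ as a current on $D$ by pulling it back under $(x,z)\mapsto x$.
Then
\[
\Phi_r^*(R\otimes S)\le R\wedge(\ddc w_r)^p
\qquad\text{and}\qquad R\wedge(\ddc w_0)^p=0.
\]
The equality holds because $R\wedge(\ddc w)^p$ has bidegree $(k+1,k+1)$ on
$\C^k$. Fix a smooth function $\tau\ge0$ with compact support in $D$ and equal
to $1$ on $L$. Integrating by parts, we get
\begin{align*}
\nu(\Phi_r(L))
&\lesssim\int\tau\,R\wedge\big[(\ddc w_r)^p-(\ddc w_0)^p\big]\wedge\beta^{k-1}\\
&=\sum_{j=0}^{p-1}\int(w_r-w_0)\,\ddc\tau\wedge R\wedge(\ddc w_r)^j
\wedge(\ddc w_0)^{p-1-j}\wedge\beta^{k-1}.
\end{align*}
By the Chern--Levine--Nirenberg inequality, each term is
$O(Mr^\alpha\cdot M^{p-1}\|R\|)$. Summing over the charts gives (2).
\end{proof}

\begin{prop}\label{key}
There is $N=N(k)$ with the following property. If $S\in\cC_p$ is
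$(M,\alpha)$-dominated, then $\cU_S$ is continuous, and
\begin{equation}\label{eq:key}
|\cU_S(R)|\lesssim\|S\|\min\big\{t,\ e^{Nt}\|R\|_{-2}\big\}
+M^p\alpha^{-2}e^{-\alpha t/2}
\end{equation}
for all $t\ge1$ and all $R\in\cD^0_{k-p+1}$ with $\|R\|_*\le1$.
\end{prop}

\begin{proof}
Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on
$[0,\infty)$. The form $K_t:=\chi(\varphi+t)K$ is smooth on $Y$. Put
$I_t(R):=\lp R\otimes S,K_t\rp$, and assume that $\|R\|_*\le1$.

In the metric $\widehat\omega$, the form $K_t$ is $O(t)$. So
Lemma~\ref{shell}(1) gives $|I_t(R)|\lesssim t\|S\|$. On $Y$, the derivatives of
$K$ and $\varphi$ grow at most like powers of $1/\dist(x,y)$. Thus
$\|K_t\|_{\cC^2(Y)}\lesssim e^{Nt}$ for some $N$, and integrating first against
$S$ gives $|I_t(R)|\lesssim e^{Nt}\|S\|\,\|R\|_{-2}$.

The form $K_{t+1}-K_t$ is supported in $\Sigma_t$. By Lemma~\ref{shell}(2),
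\[
\sum_{j\ge0}|I_{t+j+1}(R)-I_{t+j}(R)|
\lesssim M^p\sum_{j\ge0}(t+j)e^{-\alpha(t+j)}
\lesssim M^p\alpha^{-2}e^{-\alpha t/2}.
\]
It follows that $I_{t+j}$ converges as $j\to\infty$, uniformly on $*$-bounded
sets, to a $*$-continuous functional $I$ which satisfies the bound in
\eqref{eq:key}. Since $K$ is integrable in $x$ uniformly in $y$, we have
$I(R)=\lp S,V_R\rp$ when $R$ is smooth. By density, $I$ does not depend on $t$.

This handles the first term in \eqref{eq:kernel}. For the second, write
$\theta_{\{S\}}$ as a difference of two positive closed forms bounded by a
constant times $\|S\|\omega^p$. They have mass $O(\|S\|)$ and are
$(CM,\alpha)$-dominated with $u=0$, for a fixed $C$. So the same argument
applies to them.
\end{proof}

\subsection{Pullbacks of smooth forms}\label{sec:iter}

Put $\rho:=\rho(f)$. From now on, the implicit constants may depend on $f$, but
not on $n$. For a function $u$ we have $f^*u(x)=\sum_{y\in f(x)}u(y)$. The next
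lemma is a form of the H\"older continuity of the roots of a polynomial; compare
\cite[Lemma 4.3]{DS08}.

\begin{lm}\label{holder}
We have $|f^*u|_{\alpha/\rho}\lesssim|u|_\alpha$, uniformly in $0<\alpha\le1$.
\end{lm}

\begin{proof}
It suffices to pair the points of $f(x)$ with those of $f(x')$ so that paired
points are at distance $O(\dist(x,x')^{1/\rho})$. By compactness, we may take
$x,x'$ in a small ball $U$. Over $U$, the graph is a union of ramified coverings
of degree at most $\rho$, each contained in $U\times V$ for a coordinate ball
$V$. Consider one of them, of degree $s$, with fibres
$y_1(x),\dots,y_s(x)$, and let $\ell$ be a coordinate function on $V$. The
polynomial $P(x,\zeta):=\prod_i(\zeta-\ell(y_i(x)))$ has bounded holomorphic
coefficients. After shrinking $U$, they are Lipschitz in $x$.

If $y''$ lies over a point $x''$ of the segment $[x,x']$, then
$P(x'',\ell(y''))=0$, and so $|P(x,\ell(y''))|\lesssim|x-x'|$. Hence $\ell(y'')$
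belongs to the union of $s$ discs of radius $O(|x-x'|^{1/s})$ centred at the
roots of $P(x,\cdot)$.

For a dense set of pairs $(x,x')$, the segment avoids the branch locus and lifts
to $s$ paths. We pair the two endpoints of each path. The image of a path under
$\ell$ is a connected subset of the union of discs, so its diameter is
$O(|x-x'|^{1/s})$. This holds for every coordinate $\ell$, which gives the
required pairing. The general case follows from the continuity of the fibres.
\end{proof}

H\"older bounds of the following shape are used on Riemann surfaces in
\cite{DKW20}.

\begin{lm}\label{dom}
There is $M\ge1$ such that $(f^n)^*(\omega^p)$ is $(M^n,\rho^{-n})$-dominated for
all $n\ge0$ and $1\le p\le k$.
\end{lm}

\begin{proof}
Write $f^*(\omega)=\vartheta+\ddc v$ with $\vartheta$ smooth. Given $x\in X$,
choose a smooth function $\psi$ on $X$ with $\ddc\psi=\omega$ near the finite set
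$f(x)$. Then $v-f^*\psi$ is smooth near $x$. By Lemma~\ref{holder}, $v$ is
$1/\rho$-H\"older-continuous. Fix $B\ge1$, larger than the constant in that
lemma, such that $\vartheta\le B\omega$ and $|v|_\alpha\le B$ for all
$\alpha\le1/\rho$. Define
\[
u_0:=0,\qquad u_{n+1}:=B^nv+f^*u_n.
\]
By induction, $|u_n|_{\rho^{-n}}\le nB^n$. Also by induction, outside a proper
analytic set, $u_n$ is smooth and
\[
(f^n)^*(\omega)\le B^n\omega+\ddc u_n.
\]
Since $u_n$ is continuous, $B^n\omega+\ddc u_n$ is then positive on all of $X$.
Put $M:=2B$. In terms of the branches $h_i$ of $f^n$, we have
\[
(f^n)^*(\omega^p)=\sum_i(h_i^*\omega)^p\le\Big(\sum_ih_i^*\omega\Big)^p
\le(M^n\omega+\ddc u_n)^p
\]
outside a proper analytic set. The left-hand side has no mass on that set, so
the inequality holds on $X$.
\end{proof}

\begin{cor}\label{iter}
Let $\theta$ be a smooth real closed $(p,p)$-form with $\|\theta\|_\infty\le1$.
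Then $(f^n)^*(\theta)$ has a continuous super-potential. For
$R\in\cD^0_{k-p+1}$ with $\|R\|_*\le1$, we have
\begin{align}
|\cU_{(f^n)^*\theta}(R)|&\lesssim\lambda^n
&&\text{for every }\lambda>\rho\,d_p,\label{eq:sup}\\
|\cU_{(f^n)^*\theta}(R)|&\lesssim\ep^n\big(1+e^{\sigma^n}\|R\|_{-2}\big)
&&\text{for every }\ep>0\text{ and }\sigma>\rho.\label{eq:mod}
\end{align}
The constants are independent of $n$, $\theta$ and $R$.
\end{cor}

\begin{proof}
Up to a fixed factor, $\theta$ is a difference of closed forms lying between $0$
and $\omega^p$. Their pullbacks by $f^n$ are $(M^n,\rho^{-n})$-dominated and have
mass at most $m_p(n)$. Apply Proposition~\ref{key} to them with $t=\sigma_0^n$,
where $\sigma_0>\rho$. The last term of \eqref{eq:key} becomes
\[
M^{pn}\rho^{2n}\exp\big(-\tfrac12(\sigma_0/\rho)^n\big),
\]
which is $O(\ep^n)$ for every $\ep>0$. The other term is at most
$m_p(n)\sigma_0^n$. This gives \eqref{eq:sup} if $\sigma_0d_p<\lambda$. The same
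term is also at most $m_p(n)e^{N\sigma_0^n}\|R\|_{-2}$, which gives
\eqref{eq:mod} if $\sigma_0<\sigma$.
\end{proof}

\subsection{Construction of Green currents}\label{sec:constr}

Assume that $d_{q-1}<d_q$, and fix any $\lambda$ with $d_{q-1}<\lambda<d_q$. For
$a\in H^{q,q}(X,\R)$, let $\cG_n(a)$ be the super-potential of
$(f^n)^*(\theta_a)$. It is continuous and linear in $a$, and $\cG_0=0$.

Apply \eqref{eq:pull} to $f^n$ and $T=f^*(\theta_a)$. By (P2), we obtain
$\cG_{n+1}(a)=\cG_n(Aa)+\cG_1(a)\circ(f^n)_*$. Therefore
\begin{equation}\label{eq:tele}
\cG_n(a)=\sum_{l=0}^{n-1}\cG_1(A^{n-1-l}a)\circ(f^l)_*.
\end{equation}
Corollary~\ref{iter} with $n=1$, together with \eqref{eq:mass}, bounds the terms
of this sum:
\begin{equation}\label{eq:term}
\big|\cG_1(a)\big((f^l)_*R\big)\big|\lesssim\lambda^l\|a\|\,\|R\|_*
\qquad\text{for }R\in\cD^0_{k-q+1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main1}(1)]
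For $c\in F$, the currents $T_{c,n}:=(f^n)^*(\theta_{A^{-n}c})$ all have class
$c$. By \eqref{eq:tele}, their super-potentials are the partial sums of the
series
\[
\cG_c:=\sum_{l\ge0}\cG_1(A^{-l-1}c)\circ(f^l)_*.
\]
Since $\|A^{-l}c\|\lesssim d_q^{-l}$, it follows from \eqref{eq:term} that
\begin{equation}\label{eq:tail}
|\cG_c(R)-\cU_{T_{c,n}}(R)|\lesssim(\lambda/d_q)^n\|R\|_*.
\end{equation}
So $\cG_c$ is continuous. By \eqref{eq:sp}, the currents $T_{c,n}$ converge to a
closed current $T_c$ of class $c$, given by
$\lp T_c,\phi\rp=\lp\theta_c,\phi\rp+\cG_c(\ddc\phi)$. It depends linearly on
$c$.

To see that $T_c\in\cD_q$, take $a_n$ as in Lemma~\ref{jordan}. We have
$\|A^{n-1-l}a_n\|\lesssim d_q^{-l}$ for $0\le l<n$. By \eqref{eq:term},
dominated convergence applies in \eqref{eq:tele}, and $\cG_n(a_n)\to\cG_c$
pointwise. As $A^na_n\to c$, we get $(f^n)^*(\theta_{a_n})\to T_c$. These
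currents are $*$-bounded, because $\|a_n\|\,m_q(n)\lesssim1$. By weak
compactness, $T_c\in\cD_q$. Its super-potential is $\cG_c$.

Finally, (P2) gives $f^*(T_{c,n})=T_{Ac,n+1}$. By \eqref{eq:pull} and
\eqref{eq:tail}, the left-hand side converges to $f^*(T_c)$. Hence
$f^*(T_c)=T_{Ac}$.
\end{proof}

\subsection{Regularity of Green currents}\label{sec:reg}

It remains to choose $n$ in \eqref{eq:tail} as a function of $R$.

\begin{proof}[Proof of Theorem~\ref{main1}(2)]
Given $r$ as in the statement, choose $\sigma>\rho$ with
$\sigma^r<d_q/d_{q-1}$, and take $\lambda:=d_q\sigma^{-r}$. Let $R\neq0$ in
$\cD^0_{k-q+1}$ satisfy $\|R\|_*\le1$, and put $\xi:=\|R\|_{-2}\lesssim1$.
Combining \eqref{eq:tail} with \eqref{eq:mod} for $\ep=\lambda$, we obtain
\[
|\cU_{T_c}(R)|\lesssim(\lambda/d_q)^n(1+e^{\sigma^n}\xi)
=\sigma^{-nr}(1+e^{\sigma^n}\xi)\qquad\text{for all }n\ge0.
\]
If $\xi>1/e$, take $n=0$. Otherwise, take $n$ with
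$\sigma^n\le|\log\xi|<\sigma^{n+1}$, so that $e^{\sigma^n}\xi\le1$. In both
cases $|\cU_{T_c}(R)|\lesssim(1+|\log\xi|)^{-r}$.
\end{proof}

\section{Adjoint multiplicity and equidistribution results}\label{sec:equi}

Throughout this section, $f^{-1}$ is assumed to be holomorphic. By duality,
$d_p(f^{-1})=d_{k-p}(f)$. We begin with exact currents, for which no assumption
on the cohomology is needed.

\begin{prop}\label{exact}
Let $1\le q\le k$ and $\lambda>\delta(f)\,d_{q-1}$. Then
$\|(f^n)^*(S)\|_{-2}\lesssim\lambda^n\|S\|_*$ for all $S\in\cD_q^0$.
\end{prop}

\begin{proof}
Let $\phi$ be a smooth real $(k-q,k-q)$-form with $\|\phi\|_{\cC^2}\le1$. We
claim that
\[
\lp(f^n)^*(S),\phi\rp=\cU_{(f^n)_*(\ddc\phi)}(S).
\]
If $S=\ddc U$ with $U$ smooth, both sides equal $\lp(f^n)_*(\ddc\phi),U\rp$.
Both sides are $*$-continuous in $S$, by (P1) and Corollary~\ref{iter} for
$f^{-1}$. So the claim follows by density. Now apply \eqref{eq:sup} to $f^{-1}$,
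with $p=k-q+1$ and $\theta=\ddc\phi$.
\end{proof}

From now on, $f$ has simple action on cohomology, with largest degree $d=d_q$.
Then so does $f^{-1}$, with $k-q$ in place of $q$. Let $c^+\in H^{q,q}(X,\R)$
and $c^-\in H^{k-q,k-q}(X,\R)$ be eigenvectors of $f^*$ and $f_*$ for the
eigenvalue $d$. This eigenvalue is simple, so we can arrange that
$c^+\smile c^-=1$. Let $T^\pm$ be the currents of classes $c^\pm$ given by
Theorem~\ref{main1} for $f$ and $f^{-1}$. In bidegree $(0,0)$, we take instead
the constant function in the given class.

The next lemma shows that, up to normalization, $T^+$ and $T^-$ are the limits
of $d^{-n}(f^n)^*(\omega^q)$ and $d^{-n}(f^n)_*(\omega^{k-q})$. They are
therefore the main Green currents of \cite{DNV18,LV26}.

\begin{lm}\label{smooth}
There is $\kappa<1$ such that every smooth real closed $(q,q)$-form $\theta$
satisfies
\[
\big\|d^{-n}(f^n)^*(\theta)-(\{\theta\}\smile c^-)\,T^+\big\|_{-2}
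=O(\kappa^n).
\]
\end{lm}

\begin{proof}
The case $q=0$ is trivial. Otherwise, write
$\theta=(\{\theta\}\smile c^-)\theta_{c^+}+\theta_a+\ddc\Phi$, where
$a\smile c^-=0$ and $\Phi$ is smooth. Choose $\lambda\in(d_{q-1},d)$ larger than
the moduli of the eigenvalues of $A$ other than $d$. Then
$\|A^na\|\lesssim\lambda^n$.

The current $d^{-n}(f^n)^*(\theta_{c^+})=T_{c^+,n}$ is within $O((\lambda/d)^n)$
of $T^+$, by \eqref{eq:sp} and \eqref{eq:tail}. Next, \eqref{eq:sp},
\eqref{eq:tele} and \eqref{eq:term} give
$\|(f^n)^*(\theta_a)\|_{-2}\lesssim n\lambda^n$. Lastly,
$\|\ddc(f^n)^*(\Phi)\|_{-2}\lesssim m_{q-1}(n)\lesssim\lambda^n$. So any
$\kappa\in(\lambda/d,1)$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}(1)]
Write $S=\theta_{\{S\}}+S'$, where $S'\in\cD_q^0$ and
$\|S'\|_*\lesssim\|S\|_*$. Apply Proposition~\ref{exact} to $S'$ with
$\lambda<d$, and Lemma~\ref{smooth} to $\theta_{\{S\}}$. The second estimate is
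uniform for $\|S\|_*\le1$, because the forms $\theta_a$ span a space of finite
dimension.
\end{proof}

We turn to the correspondence $g(x,y)=f(x)\times f^{-1}(y)$ on $Y$. It is
holomorphic, and so is its adjoint. For smooth forms $\gamma,\gamma'$ on $X$,
\begin{equation}\label{eq:tensor}
(g^n)^*(\gamma\otimes\gamma')=(f^n)^*(\gamma)\otimes(f^n)_*(\gamma').
\end{equation}
In particular, $\|(g^n)^*(\omega_Y^k)\|=\sum_p\binom kp^2m_p(n)^2$, and hence
$d_k(g)=d^2$. Put $Z_0:=[\Delta]$ and $Z_1:=[\Gamma]$.

\begin{lm}\label{graph}
We have $(g^n)^*(Z_j)=[\Gamma_{f^{2n+j}}]$ for $j=0,1$.
\end{lm}

\begin{proof}
Let $\Omega$ be a dense Zariski open set over which $f^n$ and $f^{-n}$ split
locally into biholomorphic branches. On $\Omega\times\Omega$, the operator
$(g^n)^*$ is the sum of the pullbacks by the branches of $g^n$. This is true for
smooth forms, hence for all currents in $\cD_k(Y)$ by (P1) and density. So the
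two currents agree on $\Omega\times\Omega$, by the definition of
$f^n\circ f^j\circ f^n$. No component of $\Gamma_{f^{2n+j}}$ lies outside this
set. Therefore $(g^n)^*(Z_j)\ge[\Gamma_{f^{2n+j}}]$.

By (P1), the value of either current on $\omega^{k-p}\otimes\omega^p$ is
\[
(f^j)^*(f^n)^*\{\omega^p\}\smile(f^n)_*\{\omega^{k-p}\}=m_p(2n+j).
\]
Thus they have the same mass, and they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}(2)]
Fix $j\in\{0,1\}$. By the K\"unneth formula,
\[
Z_j=Z'+\sum_i\gamma_i\otimes\gamma_i',
\]
where $Z'\in\cD_k^0(Y)$ and $\gamma_i,\gamma_i'$ are smooth closed forms of
bidegrees $(r_i,s_i)$ and $(k-r_i,k-s_i)$. Let $J$ be the set of $i$ with
$r_i=s_i=q$. For $i\in J$ we take the forms real. We apply $d^{-2n}(g^n)^*$ to
each term.

Since $\delta(g)d_{k-1}(g)<d_k(g)=d^2$, Proposition~\ref{exact} for $g$ shows
that $d^{-2n}(g^n)^*(Z')$ tends to $0$ exponentially fast.

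For $i\notin J$ we use a Cauchy--Schwarz argument of Dinh \cite{D05}. If $h$ is
a branch of $f^n$, the pointwise norm $|h^*\omega^r|$ is comparable to
$\|\bigwedge^rDh\|^2$. Hence
$|h^*\gamma_i|\lesssim|h^*\omega^{r_i}|^{1/2}|h^*\omega^{s_i}|^{1/2}$. Summing
over the branches and integrating, we see that $(f^n)^*(\gamma_i)$ has mass
$O\big((m_{r_i}(n)m_{s_i}(n))^{1/2}\big)$. The same bound holds for
$(f^n)_*(\gamma_i')$. As $d_{r_i}d_{s_i}<d^2$, it follows from \eqref{eq:tensor}
that this term also tends to $0$ exponentially fast.

For $i\in J$, the currents $d^{-n}(f^n)^*(\gamma_i)$ and
$d^{-n}(f^n)_*(\gamma_i')$ are $*$-bounded. By Lemma~\ref{smooth} for $f$ and
$f^{-1}$, they converge exponentially fast to $(\{\gamma_i\}\smile c^-)T^+$ and
$(\{\gamma_i'\}\smile c^+)T^-$. Their tensor products then converge
exponentially fast as well, since
$\|P\otimes Q\|_{-2}\lesssim\|P\|_{-2}\|Q\|_*$, and likewise with $P$ and $Q$
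exchanged.

By Lemma~\ref{graph}, we conclude that $d^{-2n}[\Gamma_{f^{2n+j}}]$ converges
exponentially fast to $b_j\,T^+\otimes T^-$, where
\[
b_j=\sum_{i\in J}(\{\gamma_i\}\smile c^-)(\{\gamma_i'\}\smile c^+)
=\lp Z_j,\theta_{c^-}\otimes\theta_{c^+}\rp=A^jc^+\smile c^-=d^j.
\]
Dividing by $d^j$ gives the result for even and for odd iterates.
\end{proof}

\section{Examples}\label{sec:ex}

The generic families constructed in \cite[Section 5]{LV26} satisfy the
hypotheses of that paper after iteration, hence also ours. We add two examples
on the condition in Theorem~\ref{main2}(1).

\begin{ex}
Let $G_0,G_1$ be endomorphisms of $\Pb^k$ of algebraic degrees $D_0>D_1$, and let
$f$ have graph $\{G_0(x)=G_1(y)\}$. Then $d_p=D_0^pD_1^{k-p}$, so the action on
cohomology is simple with $q=k$. The adjoint multiplicity is the largest local
degree of $G_0$. Theorem~\ref{main2}(1) applies to $f$ as soon as this local
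degree is less than $D_0/D_1$. For $k=1$ and $G_0$ with simple critical points,
it is enough that $D_0>2D_1$. In this case, $1$-small adjoint multiplicity
requires $D_0>200D_1$.
\end{ex}

\begin{ex}\label{ex:sharp}
For $f(z)=z^D$ on $\Pb^1$ with $D\ge2$, we have $\delta(f)d_0=D=d_1$. The Dirac
mass at $0$ is fixed by $D^{-1}f^*$, whereas $T^+$ is carried by the unit
circle. So Theorem~\ref{main2}(1) fails if its hypothesis is relaxed to
$\delta(f)d_{q-1}\le d_q$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{A24} T.~Ahn, Inverse images of positive closed currents under
holomorphic endomorphisms of compact K\"ahler manifolds, arXiv:2405.00607.

\bibitem{A26} T.~Ahn, Continuous local potential functionals and the
Dinh--Sibony product, arXiv:2607.25657.

\bibitem{AV24} T.~Ahn and D.-V.~Vu, Equidistribution for non-pluripolar currents
with respect to holomorphic correspondences of compact K\"ahler manifolds,
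\emph{Anal. Math. Phys.} 14 (2024), Paper No.~115.

\bibitem{Dem} J.-P.~Demailly, \emph{Complex analytic and differential geometry},
online book, 2012.

\bibitem{D05} T.-C.~Dinh, Suites d'applications m\'eromorphes multivalu\'ees et
courants laminaires, \emph{J. Geom. Anal.} 15 (2005), 207--227.

\bibitem{DKW20} T.-C.~Dinh, L.~Kaufmann and H.~Wu, Dynamics of holomorphic
correspondences on Riemann surfaces, \emph{Internat. J. Math.} 31 (2020).

\bibitem{DNV18} T.-C.~Dinh, V.-A.~Nguyen and D.-V.~Vu, Super-potentials,
densities of currents and number of periodic points for holomorphic maps,
\emph{Adv. Math.} 331 (2018), 874--907.

\bibitem{DS05} T.-C.~Dinh and N.~Sibony, Green currents for holomorphic
automorphisms of compact K\"ahler manifolds, \emph{J. Amer. Math. Soc.} 18
(2005), 291--312.

\bibitem{DS07} T.-C.~Dinh and N.~Sibony, Pull-back of currents by holomorphic
maps, \emph{Manuscripta Math.} 123 (2007), 357--371.

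\bibitem{DS08} T.-C.~Dinh and N.~Sibony, Equidistribution towards the Green
current for holomorphic maps, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 41 (2008),
307--336.

\bibitem{DS09} T.-C.~Dinh and N.~Sibony, Super-potentials of positive closed
currents, intersection theory and dynamics, \emph{Acta Math.} 203 (2009), 1--82.

\bibitem{DS10} T.-C.~Dinh and N.~Sibony, Super-potentials for currents on
compact K\"ahler manifolds and dynamics of automorphisms, \emph{J. Algebraic
Geom.} 19 (2010), 473--529.

\bibitem{DS10b} T.-C.~Dinh and N.~Sibony, Exponential mixing for automorphisms
on compact K\"ahler manifolds, \emph{Contemp. Math.} 532 (2010), 107--114.

\bibitem{DS18} T.-C.~Dinh and N.~Sibony, Density of positive closed currents, a
theory of non-generic intersections, \emph{J. Algebraic Geom.} 27 (2018),
497--551.

\bibitem{DW23} T.-C.~Dinh and H.~Wu, Regularity of the equilibrium measure for
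meromorphic correspondences, \emph{Anal. Math. Phys.} 13 (2023).

\bibitem{GS90} H.~Gillet and C.~Soul\'e, Arithmetic intersection theory,
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 72 (1990), 93--174.

\bibitem{KV19} L.~Kaufmann and D.-V.~Vu, Density and intersection of
$(1,1)$-currents, \emph{J. Funct. Anal.} 277 (2019), 392--417.

\bibitem{LV26} M.~Luo and M.~Vergamini, Green currents of holomorphic
correspondences on compact K\"ahler manifolds, arXiv:2603.06093.

\bibitem{LV26b} M.~Luo and M.~Vergamini, Geometric structure of Green currents
for holomorphic correspondences on projective surfaces, arXiv:2611.15554.

\bibitem{V25} M.~Vergamini, $\log$-H\"older regularity of currents and
equidistribution towards Green currents, arXiv:2510.00789.

\bibitem{Voisin} C.~Voisin, \emph{Hodge theory and complex algebraic geometry
I}, Cambridge University Press, 2002.

\end{thebibliography}

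\end{document}
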